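\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}

\begin{document}

\title[The rank of the Neumann--Taylor pseudovariety]{A short proof
  that the Neumann--Taylor pseudovariety has infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Shahzamanian proved that the pseudovariety of finite
  Neumann--Taylor semigroups has infinite rank, and hence no finite
  basis of pseudoidentities. We give a short proof, in which the
  calculations take place in the seven-element monoid of partial
  bijections of a two-element set.
\end{abstract}
\maketitle

\section{Introduction}

Pseudovarieties of semigroups are the classes of finite semigroups that
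contain the finite direct products and the divisors of their members.
Equivalently, they are the classes defined by pseudoidentities
\cite{Rei}. Call a semigroup $m$-generated if it has a generating set
of size at most~$m$. A pseudovariety \pv V has \emph{finite rank} if,
for some $m$, it contains every finite semigroup whose $m$-generated
subsemigroups all lie in~\pv V. Otherwise, it has \emph{infinite rank}.
A pseudoidentity in $m$ variables holds in a finite semigroup as soon
as it holds in the $m$-generated subsemigroups, so infinite rank rules
out a finite basis.

The semigroup laws for nilpotent groups found by Mal'cev \cite{Mal} and
by Neumann and Taylor \cite{NT} use the words $\lambda_k$ and $\rho_k$
in the letters $x,y,z_1,\ldots,z_k$ given by
\[
  \lambda_0=x,\quad \rho_0=y,\quad
  \lambda_k=\lambda_{k-1}z_k\rho_{k-1},\quad
  \rho_k=\rho_{k-1}z_k\lambda_{k-1}.
\]
A semigroup $S$ is \emph{Neumann--Taylor} if there is $k\ge2$ such that
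\[
  \lambda_k(c_0,c_1,1,c_2,\ldots,c_k)=\rho_k(c_0,c_1,1,c_2,\ldots,c_k)
\]
whenever $c_0,c_1\in S$ and $c_2,\ldots,c_k\in S^1$. The finite
Neumann--Taylor semigroups form a pseudovariety, denoted \pv{NT}.

Almeida and Shahzamanian \cite{AS} showed that several pseudovarieties
defined by these words have rank at most~$4$, whereas \pv{NT} has
infinite rank \cite[Theorem~6.1]{AS}. Their proof of the latter
theorem, the only one we know of, uses semigroups of partial bijections
of $6\cdot2^n$ points. It involves two quotient automata, a case
analysis of ranges of indices, a study of overlapping paths in a cycle
of length $2^n$, and a computer calculation.

In this paper, we derive the theorem from one elementary lemma on the
monoid $F_7$ of partial bijections of a two-element set. Our semigroups
are generated by the rows of a table with entries in~$F_7$. The first
column makes the Neumann--Taylor identities fail, and each further
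column forces one more generator to take part in any persistent
failure. No result of \cite{AS} is used.

Several of the ideas have earlier sources. From \cite{AS} we keep the
shape of the counterexample: two initial generators, a long list of
generators used once each, and two generators that then alternate
forever. Jespers and Riley \cite{JR} identified $F_7$ as an obstruction
to the positively Engel property. The calculation in
Lemma~\ref{l:F7}\ref{i:alt} is of a kind used in \cite{JS,AS}. The
columns that replace the cycle of \cite{AS} are suggested by the fact,
due to Sapir \cite{Sap}, that Zimin words are isoterms for the
six-element Brandt monoid. Finally, Rees quotients of subsemigroups of
direct powers are a customary source of examples in finite basis
problems, a subject surveyed in~\cite{Vol}.

\section{Preliminaries}

By a \emph{sequence over} a semigroup $S$ we mean a sequence
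$c=(c_k)_{k\ge0}$ with $c_0,c_1\in S$ and $c_k\in S^1$ for $k\ge2$.
Since a term $1$ merely omits a factor, it does not matter whether $1$
is an identity of $S$ or a newly adjoined one. Given $c$, we write
\[
  \lambda_1=c_0c_1,\quad \rho_1=c_1c_0,\quad
  \lambda_k=\lambda_{k-1}c_k\rho_{k-1},\quad
  \rho_k=\rho_{k-1}c_k\lambda_{k-1}\quad(k\ge2).
\]
Note that $\lambda_k=\rho_k$ implies $\lambda_{k+1}=\rho_{k+1}$. We
call $c$ \emph{separating} if $\lambda_k\ne\rho_k$ for all $k\ge1$. When
$S$ has a zero, we call $c$ \emph{nonvanishing} if no $\lambda_k$ or
$\rho_k$ is zero. A separating sequence is nonvanishing, because
$0\in\{\lambda_k,\rho_k\}$ gives $\lambda_{k+1}=\rho_{k+1}=0$.

\begin{lem}\label{l:sep}
  A finite semigroup lies outside \pv{NT} if and only if there is a
  separating sequence over it.
\end{lem}

\begin{proof}
  The tuples $(c_0,\ldots,c_k)$ with $\lambda_k\ne\rho_k$, together
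  with their prefixes, form a finitely branching tree. The semigroup
  lies outside \pv{NT} exactly when this tree is infinite, and the
  infinite branches are the separating sequences. Apply K\H{o}nig's
  lemma.
\end{proof}

Let $F_7$ be the monoid of partial bijections of $\{1,2\}$, composed
from left to right. It consists of the empty map $0$, the two units $1$
and $u$, where $u$ is the transposition, and the four maps
$e_{ij}\colon i\mapsto j$ of rank one. A product is a unit only if all
its factors are units, and
\begin{equation}\label{eq:mult}
  e_{ij}\,s\,e_{i'j'}=
  \begin{cases}
    e_{ij'}&\text{if $s$ maps $j$ to $i'$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
The submonoid $B=F_7\setminus\{u\}$ is the six-element Brandt monoid.
We put $p=e_{12}$ and $q=e_{21}$, so that $p^2=q^2=0$ and $pqp=p$.

\begin{lem}\label{l:F7}
  Let $c$ be a nonvanishing sequence over $F_7$.
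  \begin{enumerate}[label=(\roman*)]
  \item\label{i:alt} If $c_0c_1\ne c_1c_0$, then the terms
    $c_2,c_3,\ldots$ alternate between $1$ and~$u$.
  \item\label{i:const} If $c_0,c_1\in B$ and $c_k\in\{1,p,q\}$ for all
    $k\ge2$, then $c$ is eventually constant. If its eventual value is
    $q$, then $\{c_0,c_1\}=\{1,p\}$ or $c_k=p$ for some $k\ge2$.
  \end{enumerate}
\end{lem}

\begin{proof}
  \ref{i:alt} As the units commute, $c_0$ and $c_1$ are not both units.
  So $(\lambda_1,\rho_1)=(e_{ij},e_{i'j'})$ for some $i,j,i',j'$.
  Since $c$ is nonvanishing, \eqref{eq:mult} gives
  \begin{align*}
    &c_2\colon j\mapsto i',\ j'\mapsto i,
    &(\lambda_2,\rho_2)&=(e_{ij'},e_{i'j}),\\
    &c_3\colon j\mapsto i,\ j'\mapsto i',
    &(\lambda_3,\rho_3)&=(e_{ij},e_{i'j'}),
  \end{align*}
  and this pattern repeats with period two. Because $c_2$ is a partial
  bijection, $i=i'$ is equivalent to $j=j'$. Both fail, as
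  $\lambda_1\ne\rho_1$. Hence $c_2=c_4=\cdots$ and $c_3=c_5=\cdots$ are
  the two permutations of $\{1,2\}$.

  \ref{i:const} Since $u$ does not occur in $c$, part \ref{i:alt} gives
  $\lambda_1=\rho_1$. Thus $\lambda_k=\lambda_{k-1}c_k\lambda_{k-1}$
  for $k\ge2$. If every $\lambda_k$ is $1$, then so is every $c_k$.
  Otherwise, let $m$ be least with $\lambda_m\ne1$, say
  $\lambda_m=e_{ij}$. By \eqref{eq:mult}, for every $k>m$, the term
  $c_k$ maps $j$ to $i$ and $\lambda_k=e_{ij}$. Exactly one of $1,p,q$
  maps $j$ to $i$, so $c$ is eventually constant.

  Suppose that the eventual value is $q$, so that $\lambda_m=p$. If
  $m\ge2$, then $\lambda_{m-1}=1$ and $c_m=p$. If $m=1$, then
  $c_0c_1=c_1c_0=p$. Were $c_0$ and $c_1$ both of rank one, each would
  have the domain and the image of $p$, giving $p^2=p$. So one of them
  is $1$ and the other is~$p$.
\end{proof}

\section{The pseudovariety \pv{NT}}

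This section is devoted to the theorem of Almeida and Shahzamanian,
which we prove in the following form.

\begin{thm}\label{t:main}
  For every $n\ge2$, there is a finite semigroup $S_n\notin\pv{NT}$
  that is not $(n+2)$-generated and whose proper subsemigroups all lie
  in~\pv{NT}. Consequently, \pv{NT} has infinite rank and admits no
  finite basis of pseudoidentities.
\end{thm}

Fix $n\ge2$. We regard the elements of $F_7\times B^{n+1}$ as rows, with
columns labeled $*,0,1,\ldots,n$, and consider the following $n+3$ rows:
\[
  \begin{array}{l|c|cccccc}
            & *       & 0 & 1 & 2 & 3 & \cdots & n\\ \hline
    g_0     & p       & p & 1 & 1 & 1 & \cdots & 1\\
    g_1     & q       & 1 & p & 1 & 1 & \cdots & 1\\ \hline
    g_2     & u       & q & q & p & 1 & \cdots & 1\\
    g_3     & u^2     & q & q & q & p & \cdots & 1\\
    \;\vdots& \vdots  & \vdots & \vdots & \vdots & \vdots & \ddots & \vdots\\
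    g_n     & u^{n-1} & q & q & q & q & \cdots & p\\ \hline
    g_{n+1} & u^{n}   & q & q & q & q & \cdots & q\\
    g_{n+2} & u^{n+1} & q & q & q & q & \cdots & q
  \end{array}
\]
Thus, for $k\ge2$, the row $g_k$ has $u^{k-1}$ in column $*$, and in
column $r$ it has $q$, $p$ or $1$ according as $r<k$, $r=k$ or $r>k$. We
use this rule for all $k\ge2$, so that $g_{k+2}=g_k$ when $k>n$.

In the semigroup generated by $g_0,\ldots,g_{n+2}$, the rows with at
least one zero entry form an ideal. Let $S_n$ be the Rees quotient by
this ideal. Its nonzero elements are rows, and they multiply column by
column, the product being zero if a zero entry appears. We identify the
adjoined identity $1$ with the row $(1,\ldots,1)$.

\begin{lem}\label{l:gen}
  Let $s$ be a nonzero element of $S_n$.
  \begin{enumerate}[label=(\roman*)]
  \item\label{i:star} If $s$ has a unit in column $*$, then
    $s\in\{g_2,\ldots,g_{n+2}\}$.
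  \item\label{i:01} If $s$ has $1$ in column $0$, then $s=g_1$. If $s$
    has $1$ in column $1$, then $s=g_0$.
  \end{enumerate}
  Moreover, every generating set of $S_n$ contains
  $g_0,\ldots,g_{n+2}$.
\end{lem}

\begin{proof}
  Write $s$ as a product of rows $g_k$. If $s$ has a unit in column
  $*$, $0$ or~$1$, then so does each factor. All the factors then lie
  in $\{g_2,\ldots,g_{n+2}\}$, $\{g_1\}$ or $\{g_0\}$, respectively. A
  product of two rows from the same one of these sets has an entry
  $p^2$ or $q^2$, and is zero. Hence there is just one factor, which
  proves \ref{i:star} and~\ref{i:01}. Every $g_k$ has a unit in one of
  these three columns, so the same argument shows that $g_k$ is not a
  product of two elements of~$S_n$.
\end{proof}

\begin{lem}\label{l:exists}
  The sequence $(g_k)_{k\ge0}$ is separating over $S_n$.
\end{lem}

\begin{proof}
  Column $*$ reads $p,q,u,1,u,1,\ldots$, and there the pair
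  $(\lambda_k,\rho_k)$ alternates between $(e_{11},e_{22})$ and
  $(e_{12},e_{21})$. Column $0$ reads $p,1,q,q,\ldots$, while column
  $r\ge1$ reads $1,\ldots,1,p,q,q,\ldots$. As $pqp=p$, in each of these
  columns we have $\lambda_k=\rho_k\in\{1,p\}$. So the rows $\lambda_k$
  and $\rho_k$ have no zero entry and differ in column~$*$.
\end{proof}

\begin{lem}\label{l:all}
  Each of $g_0,\ldots,g_{n+2}$ occurs in every separating sequence
  over~$S_n$.
\end{lem}

\begin{proof}
  Let $c$ be a separating sequence. It is nonvanishing, so its terms
  are rows and each of its columns is a nonvanishing sequence
  over~$F_7$.

  Since $u$ does not occur in columns $0,\ldots,n$, the entries of
  $c_0$ and $c_1$ commute in these columns, by
  Lemma~\ref{l:F7}\ref{i:alt}. As $c_0c_1\ne c_1c_0$, they do not
  commute in column~$*$. By the same lemma, the entries of
  $c_2,c_3,\ldots$ in column $*$ alternate between $1$ and~$u$.
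  Lemma~\ref{l:gen}\ref{i:star} now gives
  \begin{equation}\label{eq:letters}
    c_k\in\{1,g_2,\ldots,g_{n+2}\}\qquad(k\ge2).
  \end{equation}

  Hence Lemma~\ref{l:F7}\ref{i:const} applies to columns $0,\ldots,n$,
  and they are all eventually constant. For large $k$, the rows $c_k$
  and $c_{k+1}$ therefore differ in column $*$ and nowhere else. The
  only such pair of rows in \eqref{eq:letters} is
  $\{g_{n+1},g_{n+2}\}$. So these two rows occur in $c$, and columns
  $0,\ldots,n$ all have eventual value~$q$.

  We now use the last assertion of Lemma~\ref{l:F7}\ref{i:const} in
  each column~$r$. For $r\in\{0,1\}$, no row in \eqref{eq:letters} has
  $p$ in column $r$, so one of $c_0,c_1$ has $1$ there. By
  Lemma~\ref{l:gen}\ref{i:01}, it follows that
  $\{c_0,c_1\}=\{g_0,g_1\}$. For $2\le r\le n$, neither $g_0$ nor $g_1$
  has $p$ in column $r$, so some $c_k$ with $k\ge2$ does. By
  \eqref{eq:letters}, this term is~$g_r$.
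\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Lemmas~\ref{l:sep} and~\ref{l:exists} give $S_n\notin\pv{NT}$. A
  subsemigroup of $S_n$ outside \pv{NT} has a separating sequence, so
  by Lemma~\ref{l:all} it contains $g_0,\ldots,g_{n+2}$ and equals
  $S_n$. By Lemma~\ref{l:gen}, $S_n$ is not $(n+2)$-generated. Thus all
  its $(n+2)$-generated subsemigroups are proper and lie in~\pv{NT}.
  Since $n$ is arbitrary, \pv{NT} has infinite rank, and hence no
  finite basis.
\end{proof}

\section{The aperiodic case}

Let \pv A be the pseudovariety of finite aperiodic semigroups, and let
\pv W be its intersection with the pseudovariety generated by~$F_7$.
The construction shows that infinite rank is already witnessed
within~\pv W.

\begin{cor}
  Every pseudovariety \pv V with $\pv V\cap\pv W=\pv{NT}\cap\pv W$ has
  infinite rank. In particular, this holds for $\pv{NT}\cap\pv A$.
\end{cor}

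\begin{proof}
  The semigroup $S_n$ divides a power of $F_7$, and it satisfies
  $x^2=x^3$. Indeed, a row with $u$ in column $*$ has square zero by
  Lemma~\ref{l:gen}\ref{i:star}, and every other row has all its
  entries in $B$, which satisfies $x^2=x^3$. Hence $S_n\in\pv W$, so a
  subsemigroup of $S_n$ lies in \pv V if and only if it lies
  in~\pv{NT}. Now apply Theorem~\ref{t:main}.
\end{proof}

\end{document}
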